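\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gr}{\operatorname{Gr}}
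\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\biZar}{\mathrm{biZar}}
\renewcommand{\tilde}{\widetilde}

\begin{document}
\title[A short proof of mixed Ax-Schanuel]{A short proof of mixed Ax-Schanuel for the universal abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G10, 11G18, 14G35}

\begin{abstract}
We give a short proof of Gao's mixed Ax-Schanuel theorem for the universal abelian varieties, and for all mixed Shimura varieties of Kuga type. It uses no o-minimality, no differential Galois theory and no period torsor. The new point is an elementary inequality between dimensions of orbits, which lets one run Ax's argument on a Wronskian matrix and pass directly to the monodromy group.
\end{abstract}

\maketitle
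\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
This paper gives a short proof of the main transcendence result of Gao \cite{Gao20}. We begin with its statement.

Fix $g\ge 1$, a polarization type, and a level at least $3$. Let $\fA_g$ be the universal abelian variety over the corresponding moduli space, and let
$\bu\colon \cX^+_{2g,\mathrm a}=\C^g\times\mathfrak H_g^+\to\fA_g$
be its uniformization. The source of $\bu$ is open in the affine space $\C^g\times\C^{g(g+1)/2}$, from which it inherits a notion of algebraic subset. A closed irreducible subvariety of $\fA_g$ is \textit{bi-algebraic} if the analytic irreducible components of its preimage are algebraic. Write $Z^{\biZar}$ for the smallest bi-algebraic subvariety containing a set $Z$, and $(\cdot)^{\Zar}$ for Zariski closures.

\begin{thm}[{mixed Ax-Schanuel, \cite[Theorem~1.1]{Gao20}}]\label{ThmIntro}
Let $\sZ\subseteq\cX^+_{2g,\mathrm a}\times\fA_g$ be an irreducible complex analytic subset of the graph of $\bu$, with projections $\tilde Z\subseteq\cX^+_{2g,\mathrm a}$ and $Z\subseteq\fA_g$. Then
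\[
\dim\sZ^{\Zar}-\dim\sZ\ge\dim Z^{\biZar},
\]
with equality if $\tilde Z$ is an analytic irreducible component of $\tilde Z^{\Zar}\cap\bu^{-1}(Z^{\Zar})$.
\end{thm}

Like Gao, we prove this for every connected mixed Shimura variety of Kuga type (Theorem~\ref{ThmAS}). This includes the pure Shimura varieties, and the pure case is not assumed.

Theorems of this kind start with Ax, who treated tori \cite{Ax71} and then semi-abelian varieties \cite{Ax72}. The case of pure Shimura varieties is due to Mok-Pila-Tsimerman \cite{MPT}. Their method combines o-minimality, point counting and volume estimates. It was extended to Kuga type by Gao \cite{Gao20}, to variations of pure Hodge structures by Bakker-Tsimerman \cite{BT19}, and to mixed variations by Gao-Klingler \cite{GK} and Chiu \cite{Chiu1}. Bl\'azquez-Sanz, Casale, Freitag and Nagloo \cite{BCFN} returned to Ax's differential method and proved an Ax-Schanuel theorem for flat principal bundles.

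\subsection*{Comparison with the differential proof}
The simplest earlier proof of Theorem~\ref{ThmIntro} known to us is the deduction from \cite{BCFN}, carried out by Chiu \cite{Chiu2} and by Bakker-Tsimerman \cite[\S3.1]{BT22}. It has four ingredients.
\begin{enumerate}
\item[(a)] An algebraic flat principal bundle, the period torsor, whose differential Galois group is the algebraic monodromy group. In \cite{Chiu2,BT22} this comes from the definability of period maps and the o-minimal Chow or GAGA theorem. One can use regular singularities and the Riemann-Hilbert correspondence instead.
\item[(b)] The fact that this group is \textit{sparse}, \textit{i.e.} has no proper Zariski dense connected analytic subgroup \cite[Lemma~3.3]{Chiu2}.
\item[(c)] Theorem~A of \cite{BCFN}, by which an atypical intersection forces a sparse Galois group to drop along a subvariety.
\item[(d)] The monodromy theorem of Deligne and Andr\'e, which then yields a weakly special subvariety.
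\end{enumerate}
We keep (d), which the o-minimal proofs use as well. From the proof of (c) we keep only the first step, which attaches a Lie algebra $\fh$ to $\sZ$. It is reproved in a paragraph as Lemma~\ref{LemmaAx}. The idea of that lemma belongs to Ax and to \cite{BCFN}; a version with no hypothesis on the Galois group, due to Gogolok and Kowalski, is announced in \cite[Theorem~4.1]{Kow}.

The role of (a), (b) and the rest of (c) is to identify $\fh$ with the Lie algebra $\fn$ of the monodromy group. Our observation is that this identification is not needed. Monodromy always lies in the algebraic hull of $\fh$. This does not imply $\fn\subseteq\fh$, but it does imply that \textit{the orbits of $\fh$ are at least as big as those of $\fn$} (Lemma~\ref{LemmaOrbit}), and Theorem~\ref{ThmIntro} only concerns orbits. So we may describe $\bu$ by any algebraic linear differential system, knowing nothing about its Galois group or its singularities. A Wronskian provides one, and Koecher's principle shows that it is algebraic.

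\subsection*{Outline of the paper}
In \S\ref{SectionKuga} we list the facts on mixed Shimura varieties that we quote, and in \S\ref{SectionStatement} we state the general theorem. The Wronskian is constructed in \S\ref{SectionWronskian}. The two lemmas on $\fh$ are proven in \S\ref{SectionLie}, which does not involve Shimura varieties. They are put together in \S\ref{SectionEnd}, with no induction and no separate treatment of the base and the fibers.

\section{Mixed Shimura varieties of Kuga type}\label{SectionKuga}

\subsection{Basic properties}
Let $(P,\cX^+)$ be a connected mixed Shimura datum of Kuga type, \textit{i.e.} one whose weight $-2$ part is trivial. We do not require $P$ to be the generic Mumford-Tate group. Let $V$ be the unipotent radical of $P$, and put $G=P/V$ and $\fp=\lie P_{\C}$. For a congruence subgroup $\Gamma$, let $\bu\colon\cX^+\to M=\Gamma\backslash\cX^+$ be the uniformization, and let $\pi\colon M\to M_G$ be the projection to the pure part. We use three standard facts. For the first two see \cite[1.7, 3.3, 9.24]{PinkThesis} and \cite[\S2]{Pink}; the third is \cite[3.15, 10.11]{BB}.
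\begin{enumerate}
\item[(F1)] The space $\cX^+$ is open in an algebraic variety $\cX^\vee$ which is homogeneous under $P(\C)$. At each $x\in\cX^+$ the first Hodge index defines a grading $\fp=\fp^{-1}\oplus\fp^0\oplus\fp^1$, and the Hodge cocharacter gives an element $\eta_x\in\fp^0$ which acts on $\fp^k$ by $k$. The stabilizer of $x$ in $P(\C)$ has Lie algebra $\fp_x=\fp^0\oplus\fp^1$.
\item[(F2)] The space $M$ is a quasi-projective variety, Shimura morphisms are algebraic, and $\pi$ is proper and surjective. Every sufficiently small $\Gamma$ is neat, lies in $P^{\der}(\Q)$ and acts freely on $\cX^+$. We call such a $\Gamma$ \textit{small}.
\item[(F3)] If $G^{\ad}$ has no $\Q$-simple factor of dimension $3$, then $M_G$ is Zariski open in a projective variety $M_G^*$, with complement of codimension at least $2$.
\end{enumerate}
For $M=\fA_g$ we have $P=\G_a^{2g}\rtimes\mathrm{GSp}_{2g}$, and $\C^g\times\C^{g(g+1)/2}$ is Zariski open in $\cX^\vee$. The hypothesis of (F3) then means $g\ge2$.

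\subsection{Review on weakly special subvarieties and monodromy}
An \textit{irreducible algebraic subset} of $\cX^+$ is an analytic irreducible component of the intersection of $\cX^+$ with a closed subvariety of $\cX^\vee$. We write $\tilde Z^{\Zar}$ for the smallest one containing an irreducible analytic set $\tilde Z$. It has the same dimension as the Zariski closure of $\tilde Z$ in $\cX^\vee$. The same conventions apply to $\cX^+\times M$, and bi-algebraic subvarieties of $M$ are defined as in the introduction.

A subset $\tilde F\subseteq\cX^+$ is \textit{weakly special} if $\tilde F=N(\R)^+x$, where $(Q,\cY^+)$ is a connected mixed Shimura subdatum, $N\subseteq Q^{\der}$ is a connected normal $\Q$-subgroup of $Q$, and $x\in\cY^+$. Such a set is a fiber of a Shimura morphism defined on $\cY^+$. It is a closed connected complex submanifold of $\cX^+$, open in $N(\C)x$, and $\bu(\tilde F)$ is a bi-algebraic subvariety of the same dimension. See \cite[\S4]{Pink} and \cite[\S5, Corollary~8.3]{Gao17}.

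The only input from Hodge theory is the following result of Deligne \cite{Del} and Andr\'e \cite[\S5]{Andre}, in the form given to it by Moonen \cite[3.6, 3.7]{Moonen} and Gao \cite[\S3.3, Theorem~8.1]{Gao17}.

\begin{thm}[monodromy theorem]\label{ThmMonodromy}
Assume $\Gamma$ is small. Let $f\colon S\to M$ be a morphism from a smooth irreducible variety, and let $b\colon\tilde S\to\cX^+$ be a lift of $f$ to the universal covering. Let $N\subseteq P$ be the identity component of the Zariski closure of the image of the associated homomorphism $\pi_1(S)\to\Gamma$. Let $(Q,\cY^+)$ be the smallest subdatum with $b(\tilde S)\subseteq\cY^+$. Then $N$ is normal in $Q$ and contained in $Q^{\der}$, and $b(\tilde S)$ lies in a single $N(\R)^+$-orbit. In particular this orbit is weakly special.
\end{thm}

In \cite{Gao17} the variety $S$ is the smooth locus of a closed subvariety $Y\subseteq M$. Taking $Y=f(S)^{\Zar}$ gives the statement above, because $\pi_1(f^{-1}(Y^{\mathrm{sm}}))$ surjects onto $\pi_1(S)$ and has image of finite index in $\pi_1(Y^{\mathrm{sm}})$ \cite[4.4.17]{Del}.

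Note that \textit{$N_{\C}$ has no non-trivial character}. Indeed $Q^{\der}$ is an extension of a semi-simple group by a unipotent group, hence so is its connected normal subgroup $N$.

\section{Statement of the Ax-Schanuel theorem}\label{SectionStatement}
Keep the notation of \S\ref{SectionKuga}, with $\Gamma$ arbitrary. Theorem~\ref{ThmIntro} is the case $M=\fA_g$ of the following result.

\begin{thm}[Ax-Schanuel for Kuga type]\label{ThmAS}
Let $\tilde Z$ be an irreducible complex analytic subset of an open subset of $\cX^+$. Put $Z=\bu(\tilde Z)$, and let $\sZ\subseteq\cX^+\times M$ be the graph of $\bu|_{\tilde Z}$.
\begin{enumerate}
\item[(i)] There is a weakly special subset $\tilde F\supseteq\tilde Z$ with $\dim\tilde F\le\dim\sZ^{\Zar}-\dim\sZ$. In particular
\begin{equation}\label{EqAS}
\dim\sZ^{\Zar}-\dim\sZ\ge\dim Z^{\biZar}.
\end{equation}
\item[(ii)] If $\tilde Z$ is an analytic irreducible component of $\tilde Z^{\Zar}\cap\bu^{-1}(Z^{\Zar})$, then \eqref{EqAS} is an equality.
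\end{enumerate}
\end{thm}

\begin{rmk}
Theorem~3.4 of \cite{Gao20}, unlike Theorem~1.1 there, also asserts the converse of (ii). This converse does not hold. Take $M=Y(1)^2$ and $\tilde Z=\{(\tau,j(\tau))\}$, where $\tau$ runs over a disc on which $\operatorname{Im}j>0$. Both $\tilde Z$ and $Z$ are open pieces of the graph of $j$, so they are Zariski dense and the condition in (ii) fails. But $\sZ$ lies in the hypersurface $\tau_2=j_1$, so both sides of \eqref{EqAS} equal $2$.
\end{rmk}

\section{Algebraicity of the Wronskian system}\label{SectionWronskian}
In this section we describe $\bu$ by a linear differential system. The model is Schwarz's equation for a uniformized curve: for the modular curve, the matrix $J$ below is the Wronskian of $j'(\tau)$, $\tau j'(\tau)$, $\tau^2j'(\tau)$ with respect to $j$. Related differential equations are found in \cite{BZ} for the Siegel space, and by means of o-minimality in \cite{Scanlon,MPT}. We start with a form of Koecher's principle.

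\begin{lemma}\label{LemmaKoecher}
Assume that $\Gamma$ is small and that the hypothesis of \textup{(F3)} holds. Then every meromorphic function $h$ on $M$ is rational.
\end{lemma}
\begin{proof}
Let $y_1,\dots,y_r$ be a transcendence basis of $\C(M)$ over $\C(M_G)$. Since $\pi$ is proper, the graph of the meromorphic map $(y_1,\dots,y_r,h)$ projects onto a closed irreducible analytic subset of $M_G\times(\PP^1)^{r+1}$. This subset is a hypersurface dominating $M_G\times(\PP^1)^r$, because $(\pi,y_1,\dots,y_r)$ is dominant and generically finite. By (F3) and Remmert-Stein its closure in $M_G^*\times(\PP^1)^{r+1}$ is analytic, hence algebraic by Chow's theorem. So $h$ is algebraic over $\C(M)$. Its graph is then an analytic irreducible component of an algebraic hypersurface of $M\times\PP^1$, and is therefore algebraic.
\end{proof}

\begin{prop}\label{PropWronskian}
After replacing $\Gamma$ by a small subgroup of finite index, there exist a representation $\rho\colon P_{\C}\to\GL_n$, a Grassmannian $\Gr$ of subspaces of $\C^n$, a point $o\in\Gr$, and a $\rho$-equivariant morphism $\iota\colon\cX^\vee\to\Gr$ with injective differential, such that the following holds. Each point of $M$ has a Zariski open neighborhood $U$ with a holomorphic map $\Pi\colon\bu^{-1}(U)\to\GL_n(\C)$ satisfying
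\begin{equation}\label{EqPi}
\Pi(\gamma x)=\rho(\gamma)\Pi(x)\quad(\gamma\in\Gamma),\qquad
\iota(x)=\Pi(x)\,o,\qquad
\Pi^{-1}\dd\Pi=\bu^*A,
\end{equation}
where $A$ is a matrix of regular algebraic $1$-forms on $U$.
\end{prop}
\begin{proof}
In the first two steps we assume the hypotheses of Lemma~\ref{LemmaKoecher}. This covers $\fA_g$ for $g\ge2$.

\smallskip
\noindent\boxed{\text{Step~I}} The map $\iota$.
Let $E\simeq\C^n$ be the space of vector fields on $\cX^\vee$ induced by $\fp$, and let $\rho$ be the action of $P_{\C}$ on $E$ by push-forward. It is the quotient of the adjoint representation by $\bigcap_x\fp_x$. Put
\[
\iota(x)=\{\xi\in E:\xi(x)=0\},
\]
which is the image of $\fp_x$. This map is equivariant, and the Lie algebra of the stabilizer of $\iota(x)$ is the normalizer of $\fp_x$ in $\fp$. For $x\in\cX^+$ the normalizer equals $\fp_x$, because $\eta_x\in\fp_x$ acts on $\fp/\fp_x$ by $-1$. So $\dd\iota$ is injective at $x$, and hence everywhere.

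\smallskip
\noindent\boxed{\text{Step~II}} The matrix $\Pi$.
Let $x_0\in\cX^+$. Choose rational functions $t_1,\dots,t_d$ on $M$ which are \'etale coordinates on a Zariski neighborhood $U_0$ of $\bu(x_0)$. We view the $t_i$ and $\partial_i=\partial/\partial t_i$ as $\Gamma$-invariant meromorphic functions and vector fields on $\cX^+$.

An element of $E$ is determined by its Taylor series at $x_0$, so the linear forms $\xi\mapsto\partial^\alpha(\xi t_i)(x_0)$ span the dual of $E$. The $d$ forms with $\alpha=0$ are independent, as $\cX^\vee$ is homogeneous. Complete them to a basis indexed by pairs $(\alpha_k,i_k)$, listing these $d$ forms first, and define
\[
J(x)\colon E\to\C^n,\qquad \xi\mapsto\big(\partial^{\alpha_k}(\xi t_{i_k})(x)\big)_{1\le k\le n}.
\]
The matrix $J$ is meromorphic on $\cX^+$, holomorphic on $\bu^{-1}(U_0)$ and invertible at $x_0$. The invariance of the $t_i$ and $\partial_i$ gives $J(\gamma x)\rho(\gamma)=J(x)$. Over $U_0$, a field $\xi$ vanishes at $x$ if and only if $J(x)\xi$ lies in $o=\{0\}^d\times\C^{n-d}$. Hence $\Pi=J^{-1}$ satisfies the first two identities of \eqref{EqPi}.

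We have $\det\rho(\gamma)=1$ since $\Gamma\subseteq P^{\der}$. So $\det J$ and the entries of the matrices $\Pi^{-1}\partial_i\Pi$ are $\Gamma$-invariant meromorphic functions. By Lemma~\ref{LemmaKoecher} they are rational functions on $M$. We take $U=U_0\cap\{\det J\ne0\}$ and $A=\sum_i(\Pi^{-1}\partial_i\Pi)\,\dd t_i$.

\smallskip
\noindent\boxed{\text{Step~III}} The general case.
We embed $M$ in a variety to which (F3) applies, just as a modular curve is mapped to a Hilbert modular surface. Let $L$ be a real quadratic field and put
\[
P'=P\cdot\Res_{L/\Q}(P^{\der}_L)\subseteq\Res_{L/\Q}(P_L).
\]
Then $P'_{\R}$ consists of the pairs in $P_{\R}\times P_{\R}$ which agree modulo $P^{\der}_{\R}$. A $\Q$-simple factor of the adjoint group of its reductive part has the form $\Res_{L/\Q}G_1$, with $G_1$ an $L$-simple factor of $G^{\ad}_L$. So it has dimension at least $6$. It is not compact over $\R$, since it contains a copy of a $\Q$-simple factor of $G^{\ad}$. The axioms on Hodge types, weights and the Cartan involution pass from $P$ to $P'$, and $P'/P'^{\der}=P/P^{\der}$. Hence $(P',\cX^+\times\cX^+)$ is a datum of Kuga type which satisfies the hypothesis of (F3).

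Choose a small $\Gamma'\subseteq P'(\Q)$ and replace $\Gamma$ by a small subgroup of $\Gamma\cap\Gamma'$. The diagonal of $\cX^\vee\times\cX^\vee$ induces a Shimura morphism $M\to M'$, which is algebraic by (F2). We pull back $\rho$, $\iota$, $U$, $\Pi$ and $A$ from $M'$.
\end{proof}

\section{Bigness of the orbits}\label{SectionLie}
In this section all varieties and groups are over $\C$. The \textit{algebraic hull} of a Lie subalgebra $\fh\subseteq\mathfrak{gl}_n$ is the smallest algebraic subgroup $H\subseteq\GL_n$ with $\fh\subseteq\lie H$. It is connected, and by a classical result of Chevalley \cite[7.8, 7.9]{Borel} we have
\begin{equation}\label{EqChevalley}
\lie H^{\der}=[\fh,\fh]\subseteq\fh.
\end{equation}

\subsection{The Lie algebra}
The first lemma is the part of the argument that comes from \cite{Ax71,Ax72,BCFN}.

\begin{lemma}\label{LemmaAx}
Let $S$ be a smooth irreducible variety with universal covering $\tilde S$. Let $\phi\colon\tilde S\to\GL_n(\C)$ be a holomorphic map such that $\phi^{-1}\dd\phi$ is the pullback of a matrix $\omega$ of regular algebraic $1$-forms on $S$. Assume $\phi=1$ on a connected locally closed complex submanifold $C\subseteq\tilde S$ whose image in $S$ is Zariski dense. Then there is a Lie subalgebra $\fh\subseteq\mathfrak{gl}_n$ such that $\omega(T_sS)=\fh$ for all $s$ in a dense Zariski open subset $S^\circ$. Moreover $\phi$ takes its values in the algebraic hull $H$ of $\fh$.
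\end{lemma}
\begin{proof}
Let $S^\circ$ be the locus where $\omega$ has maximal rank. Then $s\mapsto\omega(T_sS)$ is a morphism from $S^\circ$ to a Grassmannian. Take $c\in C$ over $S^\circ$. By the constant rank theorem, $\phi$ maps a neighborhood of $c$ submersively onto a submanifold $\Sigma\subseteq\GL_n(\C)$ through $1$. At every point of $C$ near $c$ we have $\phi=1$, so the image of $\omega$ there is $T_1\Sigma$. These points are still Zariski dense in $S$ by the identity theorem. Hence our morphism is constant, with value $\fh=T_1\Sigma$.

Now $\omega$ has values in $\fh$ on all of $S$, and therefore so does $\dd\omega$. Since $\dd\omega(v,w)=-[\omega(v),\omega(w)]$, the space $\fh$ is a Lie algebra. Finally the map $\tilde S\to\GL_n/H$, $s\mapsto\phi(s)H$, has zero differential. It is thus constant, and its value on $C$ is $H$.
\end{proof}

\subsection{The orbit inequality}
If $\GL_n$ acts on a variety and $p$ is a point of it, we write $\fh\cdot p$ for the image of $\fh$ in the tangent space at $p$.

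\begin{lemma}\label{LemmaOrbit}
Let $\fh\subseteq\mathfrak{gl}_n$ be a Lie subalgebra with algebraic hull $H$. Let $N\subseteq H$ be a connected algebraic subgroup with no non-trivial character, and put $\fn=\lie N$. Then $\dim(\fh\cdot p)\ge\dim(\fn\cdot p)$ for every point $p$ of every $\GL_n$-variety.
\end{lemma}
\begin{proof}
Let $K$ be the stabilizer of $p$ in $H$, and put $\fk=\lie K$ and $\fd=\lie H^{\der}$. The linear group $H/KH^{\der}$ is connected and commutative, so it is a product $T\times\G_a^r$ with $T$ a torus. Its Lie algebra is $\lie H/(\fk+\fd)$. The image of $N$ in $T$ is trivial, so
\[
\dim(\fn+\fk)\le\dim(\fk+\fd)+r.
\]
Every linear subspace of $\lie\G_a^r$ is the Lie algebra of an algebraic subgroup. So $\fh$ maps onto $\lie\G_a^r$, by the minimality of $H$. As $\fd\subseteq\fh$ by \eqref{EqChevalley}, we get
\[
\dim(\fh+\fk)\ge\dim(\fk+\fd)+r.
\]
Compare the two inequalities and subtract $\dim\fk$.
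\end{proof}

The inclusion $\fn\subseteq\fh$ can fail here. An example is $H=\G_a\times\G_m$ and $N=\G_a$, with $\fh$ the diagonal line.

\section{End of proof}\label{SectionEnd}

\subsection{The inequality}
We prove Theorem~\ref{ThmAS}(i). Shrinking $\Gamma$ replaces $M$ by a finite covering and does not change $\dim\sZ^{\Zar}$. So we may use Proposition~\ref{PropWronskian}, with $U$ chosen to meet $Z$.

We may also replace $\tilde Z$ by any non-empty connected open subset of its smooth locus. By the identity theorem this does not change Zariski closures, and a closed analytic set $\tilde F$ containing the smaller set contains $\tilde Z$. So we assume that $\tilde Z$ is a submanifold of $\bu^{-1}(U)$, isomorphic to a ball. Let $\sB$ be the Zariski closure of $\sZ$ in $\cX^\vee\times M$.

\smallskip
\noindent\boxed{\text{Step~I}} Construct $\fh$.
Consider the connected manifold
\[
C=\{(x,\bu(x),\Pi(x)):x\in\tilde Z\}\subseteq\cX^\vee\times U\times\GL_n.
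\]
Its Zariski closure is irreducible and dominates $\sB$. Let $S$ be the dense open subset of this closure formed by the smooth points lying over smooth points of $\sB$. After shrinking $\tilde Z$ again, $C$ is a Zariski dense subset of $S$. Denote the three projections by
\[
a\colon S\to\cX^\vee,\qquad f\colon S\to U,\qquad R\colon S\to\GL_n,
\]
and use the same letters for their pullbacks to the universal covering $\tilde S$. The algebraic relation $\iota\circ a=R\,o$ holds on $C$ by \eqref{EqPi}, hence on $S$.

Identify the ball $C$ with one of its lifts to $\tilde S$. Since $\bu\circ a=f$ on $C$, there is a lift $b\colon\tilde S\to\cX^+$ of $f$ with $b=a$ on $C$. Put
\[
\phi=(\Pi\circ b)\,R^{-1}\colon\tilde S\to\GL_n(\C).
\]
Then $\phi=1$ on $C$, and \eqref{EqPi} gives
\begin{equation}\label{EqPhi}
\iota\circ b=\phi\cdot(\iota\circ a),\qquad
\phi^{-1}\dd\phi=R\,(f^*A)\,R^{-1}-\dd R\,R^{-1}.
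\end{equation}
The last expression is a matrix $\omega$ of regular $1$-forms on $S$. So Lemma~\ref{LemmaAx} applies and yields $\fh$, $H$ and $S^\circ$. Fix $c\in C$ over $S^\circ$, and put $x=a(c)=b(c)\in\tilde Z$.

\smallskip
\noindent\boxed{\text{Step~II}} Bound the orbit of $\fh$ from above.
The linear map
\[
\lambda\colon T_{(x,\bu(x))}\sB\to T_x\cX^+,\qquad (v_1,v_2)\mapsto(\dd\bu_x)^{-1}(v_2)-v_1,
\]
vanishes on the tangent space of $\sZ$. As $\sB$ is smooth at $(x,\bu(x))$, the rank of $\lambda$ is at most $\dim\sB-\dim\sZ$. Differentiate the first identity of \eqref{EqPhi} at $c$, where $\phi=1$. For $v\in T_cS$ we obtain
\[
\omega(v)\cdot\iota(x)=\dd\iota\big(\dd b(v)-\dd a(v)\big)=\dd\iota\big(\lambda(\dd a(v),\dd f(v))\big).
\]
Since $\omega(T_cS)=\fh$, this gives
\begin{equation}\label{EqUpper}
\dim(\fh\cdot\iota(x))\le\dim\sB-\dim\sZ.
\end{equation}

\noindent\boxed{\text{Step~III}} Bound the orbit of $\fh$ from below.
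Apply Theorem~\ref{ThmMonodromy} to $f$ and $b$. It gives a group $N$ such that $\tilde F=N(\R)^+x$ is weakly special and contains $b(C)=\tilde Z$.

Let $\delta\in\pi_1(S)$ have image $\gamma\in\Gamma$, so that $b\circ\delta=\gamma\circ b$. By \eqref{EqPi} we have $\phi\circ\delta=\rho(\gamma)\phi$. Hence $\rho(\gamma)=\phi(\delta c)$, which lies in $H$ by Lemma~\ref{LemmaAx}. Taking Zariski closures, we get $\rho(N_{\C})\subseteq H$. The group $\rho(N_{\C})$ is connected and has no non-trivial character. So the injectivity of $\dd\iota$, Lemma~\ref{LemmaOrbit} and \eqref{EqUpper} give
\begin{align*}
\dim\tilde F=\dim(\lie N_{\C}\cdot x)&=\dim\big(\lie\rho(N_{\C})\cdot\iota(x)\big)\\
&\le\dim(\fh\cdot\iota(x))\le\dim\sB-\dim\sZ.
\end{align*}
Finally $\dim\sB=\dim\sZ^{\Zar}$, and $\bu(\tilde F)$ is a bi-algebraic subvariety containing $Z$. This proves (i).\qed

\subsection{The case of equality}
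We prove Theorem~\ref{ThmAS}(ii), for the original $\Gamma$ and $\tilde Z$. Put $Y=Z^{\Zar}$ and $B=Z^{\biZar}$. Choose analytic irreducible components $\tilde Y$ of $\bu^{-1}(Y)$ and $\tilde B$ of $\bu^{-1}(B)$ with $\tilde Z\subseteq\tilde Y\subseteq\tilde B$.

The set $\tilde B$ is algebraic. So it contains $\tilde Z^{\Zar}$, and the Zariski closure of the graph of $\bu|_{\tilde B}$ has dimension at most $2\dim B$. By (i), $\tilde B$ lies in a weakly special subset of dimension at most $\dim B$. It is therefore equal to this subset, and in particular it is a manifold.

By hypothesis $\tilde Z$ is an irreducible component of $\tilde Z^{\Zar}\cap\tilde Y$. The dimension bound for an intersection in the manifold $\tilde B$ gives
\[
\dim\sZ=\dim\tilde Z\ge\dim\tilde Z^{\Zar}+\dim Y-\dim B\ge\dim\sZ^{\Zar}-\dim B.
\]
This is the reverse of \eqref{EqAS}.\qed

\begin{thebibliography}{99}

\bibitem{Andre} Y.~Andr\'e, \textit{Mumford-Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compositio Math. \textbf{82} (1992), 1--24.

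\bibitem{Ax71} J.~Ax, \textit{On Schanuel's conjectures}, Ann. of Math. \textbf{93} (1971), 252--268.

\bibitem{Ax72} J.~Ax, \textit{Some topics in differential algebraic geometry I: Analytic subgroups of algebraic groups}, Amer. J. Math. \textbf{94} (1972), 1195--1204.

\bibitem{BB} W.~Baily and A.~Borel, \textit{Compactification of arithmetic quotients of bounded symmetric domains}, Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem{BT19} B.~Bakker and J.~Tsimerman, \textit{The Ax-Schanuel conjecture for variations of Hodge structures}, Invent. Math. \textbf{217} (2019), 77--94.

\bibitem{BT22} B.~Bakker and J.~Tsimerman, \textit{Functional transcendence of periods and the geometric Andr\'e-Grothendieck period conjecture}, arXiv:2208.05182.

\bibitem{BZ} D.~Bertrand and W.~Zudilin, \textit{On the transcendence degree of the differential field generated by Siegel modular forms}, J. Reine Angew. Math. \textbf{554} (2003), 47--68.

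\bibitem{BCFN} D.~Bl\'azquez-Sanz, G.~Casale, J.~Freitag and J.~Nagloo, \textit{A differential approach to Ax-Schanuel, I}, arXiv:2102.03384.

\bibitem{Borel} A.~Borel, \textit{Linear algebraic groups}, 2nd ed., Graduate Texts in Math. 126, Springer, 1991.

\bibitem{Chiu1} K.~C.~T.~Chiu, \textit{Ax-Schanuel for variations of mixed Hodge structures}, arXiv:2101.10968.

\bibitem{Chiu2} K.~C.~T.~Chiu, \textit{Ax-Schanuel with derivatives for mixed period mappings}, arXiv:2110.03489.

\bibitem{Del} P.~Deligne, \textit{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem{Gao17} Z.~Gao, \textit{Towards the Andr\'e-Oort conjecture for mixed Shimura varieties: the Ax-Lindemann theorem and lower bounds for Galois orbits of special points}, J. Reine Angew. Math. \textbf{732} (2017), 85--146.

\bibitem{Gao20} Z.~Gao, \textit{Mixed Ax-Schanuel for the universal abelian varieties and some applications}, Compos. Math. \textbf{156} (2020), 2263--2297. Statements are quoted from arXiv:1806.01408.

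\bibitem{GK} Z.~Gao and B.~Klingler, \textit{The Ax-Schanuel conjecture for variations of mixed Hodge structures}, arXiv:2101.10938.

\bibitem{Kow} P.~Kowalski, \textit{The exponential connection and Schanuel's conjecture for power series}, arXiv:2612.50980.

\bibitem{MPT} N.~Mok, J.~Pila and J.~Tsimerman, \textit{Ax-Schanuel for Shimura varieties}, Ann. of Math. \textbf{189} (2019), 945--978.

\bibitem{Moonen} B.~Moonen, \textit{Linearity properties of Shimura varieties I}, J. Algebraic Geom. \textbf{7} (1998), 539--567.

\bibitem{PinkThesis} R.~Pink, \textit{Arithmetical compactification of mixed Shimura varieties}, Bonner Math. Schriften 209, 1990.

\bibitem{Pink} R.~Pink, \textit{A combination of the conjectures of Mordell-Lang and Andr\'e-Oort}, in: Geometric methods in algebra and number theory, Progr. Math. 235, Birkh\"auser, 2005, 251--282.

\bibitem{Scanlon} T.~Scanlon, \textit{Algebraic differential equations from covering maps}, Adv. Math. \textbf{330} (2018), 1071--1100.

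\end{thebibliography}
\end{document}
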